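\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ext}{\mathfrak{E}(E_1)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[The $\lambda$-function of a JB$^*$-triple]{Extension of spectral tripotents and the $\lambda$-function of an arbitrary JB$^*$-triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\lambda$-function of Aron and Lohman for every real or complex JB$^*$-triple $E$ whose closed unit ball $E_1$ has a non-empty set $\Ext$ of extreme points. If $a$ is not Brown-Pedersen quasi-invertible and $\alpha_q(a)$ is its distance to the quasi-invertible elements, then
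$$\dist(a,\Ext)=\max\{1+\alpha_q(a),\|a\|-1\},$$
and $\lambda(a)=\frac12(1-\alpha_q(a))$ when $\|a\|\le1$. The $\lambda$-property, the uniform $\lambda$-property and extremal richness are shown to be equivalent. This answers three questions of Jamjoom, Peralta, Siddiqui and Tahlawi. The proofs rest on an extension theorem: if $b$ is von Neumann regular and $\|a-b\|<\delta$, then the spectral tripotent of $a$ for $[\delta,\infty)$ is majorized by a tripotent of $E$ homotopic to the range tripotent of $b$. In the complex case we also identify the convex hull of $\Ext$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Banach space with closed unit ball $E_1$, and suppose that the set $\Ext$ of extreme points of $E_1$ is not empty. Aron and Lohman \cite{AL} measured the weight that an extreme point can carry in a convex decomposition of $a\in E_1$ by the number
$$\lambda(a)=\sup\{\mu\in[0,1]: a=\mu u+(1-\mu)y,\ u\in\Ext,\ y\in E_1\}.$$
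One says that $E$ has the \emph{$\lambda$-property} if this function has no zeros, and the \emph{uniform $\lambda$-property} if it is bounded away from zero.

Pedersen \cite{P91} computed the $\lambda$-function of a von Neumann algebra, and Brown and Pedersen \cite{BP95,BP97} that of a unital C$^*$-algebra. Their answer is expressed through the quasi-invertible elements, a notion carried over to JB$^*$-triples in \cite{TSJ}. Write $E_q^{-1}$ for the set of Brown-Pedersen quasi-invertible elements of a complex JB$^*$-triple $E$, and put $\alpha_q(a)=\dist(a,E_q^{-1})$ and $m_q(a)=\dist(a,E\setminus E_q^{-1})$. Jamjoom, Peralta, Siddiqui and Tahlawi \cite{JPST} proved that $\lambda(a)=\frac12(1+m_q(a))$ on $E_1\cap E_q^{-1}$. For $a\notin E_q^{-1}$ they obtained
\begin{align}
\dist(a,\Ext)&\ge\max\{1+\alpha_q(a),\|a\|-1\},\label{eq known dist}\\
\lambda(a)&\le\tfrac12(1-\alpha_q(a))\qquad(\|a\|\le1),\label{eq known lambda}
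\end{align}
with equality in \eqref{eq known dist} when $\|a\|\le 1$. Their main result \cite[Theorem 4.2]{JPST} shows that both sides of \eqref{eq known lambda} equal $\frac12$ in a JBW$^*$-triple.

In \cite{JPST2} the same authors considered \emph{extremally rich} JB$^*$-triples, those in which $E_q^{-1}$ is dense. For these they proved equality in \eqref{eq known dist}, and equality in \eqref{eq known lambda} on the \emph{open} unit ball. The following questions were left open (see \cite[Problem 1.1 and Remark 4.6]{JPST} and \cite[\S\S1--2]{JPST2}).

\begin{problem}\label{problem}
Let $E$ be a JB$^*$-triple with $\Ext\ne\emptyset$.
\begin{enumerate}[$(a)$]
\item Is \eqref{eq known dist} always an equality?
\item Is \eqref{eq known lambda} always an equality?
\item Is the (uniform) $\lambda$-property equivalent to extremal richness?
\end{enumerate}
\end{problem}

We answer all three questions affirmatively. The answers also hold for real JB$^*$-triples, and so for real C$^*$-algebras and JB-algebras.

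For C$^*$-algebras, results of this kind depend on extending a spectral piece of the polar part of $a$, which lives in the bidual, to a partial isometry in the algebra. Unitary extensions were found by R{\o}rdam \cite{R} and Pedersen \cite{P87}, extremal ones by Brown and Pedersen \cite[Theorem 2.2]{BP95}, and extensions to general partial isometries recently by Thiel \cite{T}. Those arguments use one-sided multiplication and operator matrices, which a JB$^*$-triple does not offer. We use instead a M\"obius transformation whose parameter is allowed to reach the unit sphere. The use of M\"obius transformations to produce extreme points goes back to Harris \cite{H}. Their limits on the open ball as the parameter tends to the sphere, and the boundary components attached to tripotents, were studied by Kaup and Sauter \cite{KS}. Here we must control the limit when the variable lies on the sphere as well.

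Section 2 contains the background and three lemmas. In section 3 we prove the extension theorem (Theorem \ref{t extension}). As it preserves the homotopy class of the tripotent, it covers the unitary, the extremal and the general case at once. Section 4 solves $(a)$ and $(b)$ (Theorems \ref{t distance} and \ref{t lambda}), with $\Ext$ replaced by any union of its path components. In particular we determine, on the whole unit ball of a unital JB$^*$-algebra, the $\lambda_u$-function studied by Siddiqui \cite{S}. In section 5 we describe the convex combinations of extreme points and solve $(c)$ (Theorem \ref{t property}).

\section{Regular elements and M\"obius transformations}

A complex \emph{JB$^*$-triple} is a complex Banach space $X$ with a continuous Jordan triple product $\{x,y,z\}=L(x,y)z$, conjugate linear in $y$, such that $L(x,x)$ is hermitian with non-negative spectrum and $\|\{x,x,x\}\|=\|x\|^3$ for all $x$ \cite{K83}. One has $\|L(x,y)\|\le\|x\|\|y\|$ \cite{FR86}, and $X^{**}$ is a JB$^*$-triple containing $X$ as a subtriple \cite{D}. We write $Q(x)y=\{x,y,x\}$ and $B(x,y)=\Id-2L(x,y)+Q(x)Q(y)$.

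A \emph{real JB$^*$-triple} is a closed real subtriple of a complex one. Its complexification is a complex JB$^*$-triple, for a norm extending the given one \cite{IKR}. \emph{Throughout, $E\neq\{0\}$ is a real or complex JB$^*$-triple, and $X$ denotes the complexification of $E$ in the first case and $E$ itself in the second.}

A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$. The Peirce space $X_k(e)$, $k=0,1,2$, is the $\frac k2$-eigenspace of $L(e,e)$. The corresponding projections $P_k(e)$ are contractive and are polynomials in $L(e,e)$. The space $X_2(e)$ is a JB$^*$-algebra with unit $e$, and it is orthogonal to $X_0(e)$. We call $e$ \emph{complete} if $P_0(e)=0$ and \emph{unitary} if $P_2(e)=\Id$. The complete tripotents in $E$ are exactly the points of $\Ext$ \cite{KU,IKR}. For tripotents, $e\le w$ means that $w-e\in X_0(e)$. By \cite[Lemmas 1.3 and 1.6]{FR85},
\begin{gather}
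\|x+y\|=\max\{\|x\|,\|y\|\}\qquad(x\in X_2(e),\ y\in X_0(e)),\label{eq max}\\
\|x\|\le1,\ P_2(e)x=e\quad\Longrightarrow\quad x-e\in X_0(e).\label{eq FR}
\end{gather}

The closed subtriple $X_a$ generated by $a\in X$ is isometrically isomorphic to $C_0(S_a)$, where $S_a\subseteq(0,\|a\|]$, $S_a\cup\{0\}$ is compact, and $a$ corresponds to the identity function \cite{K83,K96}. This defines $f(a)\in X_a$ for continuous $f$ with $f(0)=0$, and $f(a)\in X_a^{**}\subseteq X^{**}$ for bounded Borel $f$. In the first case $f$ is a uniform limit of odd polynomials on bounded intervals. Hence $x\mapsto f(x)$ is norm continuous, is additive on orthogonal elements, and maps $E$ into $E$ if $f$ is real. For $\delta>0$ we put
$$f_\delta(s)=\min\{s/\delta,1\},\qquad r_\delta(a)=\chi_{[\delta,\infty)}(a),\qquad r(a)=\chi_{(0,\infty)}(a).$$
The $r_\delta(a)$ are the \emph{spectral tripotents} of $a$, and $r(a)$ is its \emph{range tripotent}. Note that $r_1(f_\delta(a))=r_\delta(a)$.

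An element $b\in E$ is (von Neumann) \emph{regular} if $b\in Q(b)E$. This happens if and only if $S_b$ is bounded away from zero, and also if and only if $b$ is positive and invertible in $X_2(e)$ for some tripotent $e\in X$ \cite{K96,BKMPR}. In that case $e=r(b)=f_\gamma(b)\in E$ for every $\gamma>0$ with $S_b\subseteq[\gamma,\infty)$. The set $E_q^{-1}$ consists of the regular elements with complete range tripotent, so $E_q^{-1}=E\cap X_q^{-1}$. We set $m_q(a)=\min S_a$ for $a\in E_q^{-1}$ and $m_q(a)=0$ otherwise. By \cite[Theorem 3.1]{JPST}, $m_q(a)=\dist(a,X\setminus X_q^{-1})$, whence
\begin{equation}\label{eq Lipschitz}
|m_q(x)-m_q(y)|\le\|x-y\|\qquad(x,y\in E).
\end{equation}

For $a\in X$ with $\|a\|<1$ the spectrum of $B(a,a)$ lies in $(0,\infty)$, and the \emph{M\"obius transformation}
$$g_a(x)=a+B(a,a)^{1/2}(\Id+L(x,a))^{-1}x$$
is a biholomorphic map of the open unit ball of $X$ onto itself, with inverse $g_{-a}$ \cite{K83}. The formula defines a holomorphic map wherever $\|x\|\|a\|<1$. By continuity, $g_a$ and $g_{-a}$ are mutually inverse bijections of $X_1$. The next two lemmas will allow us to take $\|a\|=1$.

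\begin{lemma}\label{l root}
Let $h(s)=(1-\sqrt{1-s^2})^{1/2}$ for $0\le s\le1$, and let $D(x)=B(h(x),h(x))$ for $x\in X_1$. Then $D$ is norm continuous on $X_1$, and
\begin{enumerate}[$(a)$]
\item $D(x)=B(x,x)^{1/2}$ if $\|x\|<1$;
\item $D(c)X\subseteq X_0^{**}(r_1(c))$ for every $c\in X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity follows from that of $x\mapsto h(x)$. For the rest we work in $X^{**}$. Let $v_1,\dots,v_n$ be mutually orthogonal tripotents with joint Peirce projections $P_{ij}$, let $x=\sum_{i=1}^n s_iv_i$ with $0\le s_i\le1$, and put $s_0=0$. Then (see \cite[\S3]{L})
\begin{equation}\label{eq Peirce}
B(x,x)=\sum_{0\le i\le j\le n}(1-s_i^2)(1-s_j^2)P_{ij}.
\end{equation}
Since $h(x)=\sum h(s_i)v_i$ and $1-h(s)^2=\sqrt{1-s^2}$, the identity in $(a)$ holds for such $x$. Every element of $X$ is a norm limit of step functions of itself, and both sides of $(a)$ are norm continuous on the open unit ball of $X^{**}$. Restricting the operators to $X$ gives $(a)$.

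As $h(1)=1$, the element $h(c)$ is a norm limit of elements $x$ as above with $v_1=r_1(c)$ and $s_1=1$. For these, all terms of \eqref{eq Peirce} with $i=1$ or $j=1$ vanish, and the other terms have range in $X_0^{**}(v_1)$. This proves $(b)$.
\end{proof}

\begin{lemma}\label{l invertible}
If $x,c\in X$ and $\|x-c\|<2$, then $\Id+tL(x,c)$ is invertible for every $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\psi$ be a state of the Banach algebra of bounded operators on $X$. The numerical range of a hermitian operator is the convex hull of its spectrum \cite{BD}, so $0\le\psi(L(z,z))\le\|z\|^2$ for all $z\in X$. The polarization identity $4L(x,c)=\sum_{k=0}^3i^kL(x+i^kc,x+i^kc)$ yields
$$4\operatorname{Re}\psi(L(x,c))=\psi(L(x+c,x+c))-\psi(L(x-c,x-c))\ge-\|x-c\|^2>-4.$$
The spectrum of $L(x,c)$ is contained in its numerical range, and therefore misses $(-\infty,-1]$.
\end{proof}

The last lemma is a standard fact about boundary components (compare \cite{L,KS}). We write $\DD$ for the open unit disc.

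\begin{lemma}\label{l disc}
Let $j:\DD\to X$ be holomorphic with values in $X_1$, and suppose that $u=j(0)$ is a tripotent. Then $j'(0)\in X_0(u)$ and $\|j'(0)\|\le1$.
\end{lemma}

\begin{proof}
The map $P_2(u)j$ takes values in the unit ball of $X_2(u)$, and its mean over any circle centred at $0$ is the extreme point $u$ of that ball. Its mean over every arc of the circle is then $u$ too, so $P_2(u)j\equiv u$. By \eqref{eq FR}, $j-u=P_0(u)j$. This map takes values in the unit ball of $X_0(u)$, and Cauchy's estimate finishes the proof.
\end{proof}

\section{Extension of spectral tripotents}

Two tripotents of $E$ are \emph{homotopic} if they are joined by a norm continuous path of tripotents of $E$.

\begin{proposition}\label{p key}
Let $u\in E$ be a tripotent and let $c\in E_1$. Suppose there is $\rho>1$ such that
\begin{equation}\label{eq transversal}
\|u+z-c\|<2\quad\text{for all } z\in X_0(u)\text{ with }\|z\|<\rho.
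\end{equation}
Then $u$ is homotopic to a tripotent $w\in E$ with $r_1(c)\le w$.
\end{proposition}

For complete $u$ the hypothesis just says that $\|u-c\|<2$.

\begin{proof}
By Lemmas \ref{l root} and \ref{l invertible}, the map
$$G_t(x)=tc+D(tc)(\Id+tL(x,c))^{-1}x$$
is defined and jointly continuous for $t\in[0,1]$ and $x\in X$ with $\|x-c\|<2$, and it is holomorphic in $x$. If moreover $t<1$ and $\|x\|\le1$, then $G_t(x)=g_{tc}(x)$. Thus $y_t=G_t(u)$, $0\le t\le1$, is a continuous path in $X_1$ with $y_0=u$. It lies in $E$, because in the real case the operators $D(tc)$ and $L(u,c)$ commute with the conjugation of $X=E\oplus iE$.

We claim that
\begin{equation}\label{eq gap}
S_{y_t}\subseteq(0,1/\rho]\cup\{1\}\qquad(0\le t<1).
\end{equation}
Fix $t<1$, write $y=y_t$, and let $s\in S_y$ with $s<1$. For $\zeta\in\DD$ the function
$$k_\zeta(\sigma)=\frac{\sigma+\zeta f_s(\sigma)}{1+\zeta\sigma f_s(\sigma)}\qquad(0\le\sigma\le1)$$
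is continuous, vanishes at $0$, and has modulus at most $1$. Expanding in powers of $\zeta$ we see that $k(\zeta)=k_\zeta(y)$ is a holomorphic map of $\DD$ into the closed unit ball of $X_y$, with $k(0)=y$. Let $\varphi\in X^*$ be a norm-one extension of evaluation at $s$ on $X_y\cong C_0(S_y)$. Then $\varphi(y)=s$ and $\varphi(k'(0))=1-s^2$.

The holomorphic map $j=g_{-tc}\circ k$ takes values in $X_1$, and $j(0)=u$. By Lemma \ref{l disc}, $z=j'(0)$ belongs to $X_0(u)$ and $\|z\|\le1$. Differentiating $g_{tc}\circ j=k$ gives $g_{tc}'(u)z=k'(0)$. By \eqref{eq transversal}, the function
$$F(\zeta)=\varphi\big(G_t(u+\zeta z)\big)$$
is holomorphic for $|\zeta|<\rho$. For $\zeta\in\DD$ we have $\|u+\zeta z\|\le1$ by \eqref{eq max}, so $F(\zeta)=\varphi(g_{tc}(u+\zeta z))$ and $|F(\zeta)|\le1$. Furthermore $F(0)=s$ and $F'(0)=1-s^2$. This is the case of equality in the Schwarz-Pick lemma, and hence
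$$(1+s\zeta)F(\zeta)=s+\zeta$$
on $\DD$. The identity persists for $|\zeta|<\rho$. It cannot hold at $\zeta=-1/s$, since $s\neq1/s$. Thus $1/s\ge\rho$, which proves \eqref{eq gap}.

Choose a continuous $f:[0,1]\to[0,1]$ which vanishes on $[0,1/\rho]$ and has $f(1)=1$. Then $w_t=f(y_t)$, $0\le t\le 1$, is a continuous path in $E$ with $w_0=u$. By \eqref{eq gap}, $w_t$ is a tripotent for $t<1$, and by continuity so is $w=w_1$.

Finally, let $v=r_1(c)$. We have $c-v\in X_0^{**}(v)$, and $y_1-c\in X_0^{**}(v)$ by Lemma \ref{l root}$(b)$. So $y_1-v$ lies in the subtriple $X_0^{**}(v)$, and
$$w=f(v)+f(y_1-v)\in v+X_0^{**}(v).$$
That is, $v\le w$.
\end{proof}

We can now prove the extension theorem.

\begin{theorem}\label{t extension}
Let $a,b$ be elements of a real or complex JB$^*$-triple $E$, with $b$ regular and $\|a-b\|<\delta$. Then there is a tripotent $w\in E$, homotopic to $r(b)$, such that $r_\delta(a)\le w$.
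\end{theorem}

\begin{proof}
Put $u=r(b)$ and $c=f_\delta(a)$. Since $r_1(c)=r_\delta(a)$, it suffices to verify \eqref{eq transversal}. Take $\varepsilon>0$ with $\varepsilon\max\{\|a\|,\|b\|,\delta\}\le1$. For $0\le s\le\|a\|$ we have $0\le f_\delta(s)-\varepsilon s\le1-\varepsilon\delta$, so $\|c-\varepsilon a\|\le1-\varepsilon\delta$. Also, $u-\varepsilon b$ lies in the unit ball of $X_2(u)$. If $z\in X_0(u)$ and $\|z\|\le1$, then \eqref{eq max} gives
$$\|u+z-c\|\le\|u-\varepsilon b+z\|+\varepsilon\|b-a\|+\|\varepsilon a-c\|\le2-\eta,$$
where $\eta=\varepsilon(\delta-\|a-b\|)>0$. Each $z\in X_0(u)$ with $\|z\|<1+\eta$ is at distance less than $\eta$ from the unit ball of $X_0(u)$. Hence \eqref{eq transversal} holds with $\rho=1+\eta$.
\end{proof}

Call a non-empty set $\cT$ of tripotents of $E$ \emph{saturated} if it is a union of homotopy classes, and put
$$\cR(\cT)=\{b\in E: b\text{ is regular and }r(b)\in\cT\},\qquad\alpha_\cT(a)=\dist(a,\cR(\cT)).$$
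The projections $P_0(e)$ and $\Id-P_2(e)$ depend continuously on $e$, and a non-zero projection has norm at least one. So the complete tripotents and the unitary tripotents form saturated sets whenever they exist. For $\cT=\Ext$ we have $\cR(\cT)=E_q^{-1}$ and $\alpha_\cT=\alpha_q$. For the unitaries of a unital JB$^*$-algebra, $\cR(\cT)$ is the set of invertible elements (cf. \cite[Remark 2.3]{JPST}).

\begin{corollary}\label{c alpha}
Let $\cT$ be saturated and let $a\in E$.
\begin{enumerate}[$(a)$]
\item If $\delta>\alpha_\cT(a)$, then $r_\delta(a)\le w$ for some $w\in\cT$.
\item If $\delta>0$ and $r_\delta(a)\le w$ for some $w\in\cT$, then $\alpha_\cT(a)\le\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part $(a)$ is immediate from Theorem \ref{t extension}. For $(b)$, the element $d=a-\delta f_\delta(a)\in E$ is positive in $X_2^{**}(r_\delta(a))$, which is a JB$^*$-subalgebra of $X_2^{**}(w)$. For every $\varepsilon>0$, therefore, $d+\varepsilon w$ is positive and invertible in $X_2(w)$, and so belongs to $\cR(\cT)$. Its distance to $a$ is at most $\delta+\varepsilon$.
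\end{proof}

When $\cT$ is the set of all tripotents, this extends to JB$^*$-triples Thiel's description \cite{T} of the distance to the regular elements of a C$^*$-algebra.

\section{The distance formula and the $\lambda$-function}

From now on $\cU$ is a saturated subset of $\Ext$, the main example being $\Ext$ itself.

\begin{lemma}\label{l ball}
If $u\in\cU$, $x\in E$ and $\|x-\beta u\|<\beta$, then $x\in\cR(\cU)$ and $m_q(x)\ge\beta-\|x-\beta u\|$.
\end{lemma}

\begin{proof}
Put $\gamma=\beta-\|x-\beta u\|>0$ and $x_t=(1-t)\beta u+tx$ for $t\in[0,1]$. By \eqref{eq Lipschitz}, $m_q(x_t)\ge\gamma$. Thus $x_t\in E_q^{-1}$, and $r(x_t)=f_\gamma(x_t)$ is a continuous path of tripotents from $u$ to $r(x)$.
\end{proof}

\begin{lemma}\label{l estimate}
Let $a\in E$ and $\delta>\alpha_\cU(a)$. Then there is $w\in\cU$ such that
$$\|a-\mu w\|\le\max\{\mu+\delta,\|a\|-\mu\}\quad\text{for all }\mu\ge0.$$
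\end{lemma}

\begin{proof}
Let $v=r_\delta(a)$ and choose $w\in\cU$ with $v\le w$, by Corollary \ref{c alpha}. Neither $a$ nor $w$ has a component in $X_1^{**}(v)$. The functional calculus gives
$$\|P_2(v)(a-\mu w)\|=\|P_2(v)a-\mu v\|\le\max\{\mu,\|a\|-\mu\}$$
and $\|P_0(v)a\|\le\delta$, so that $\|P_0(v)(a-\mu w)\|\le\delta+\mu$. Now apply \eqref{eq max}.
\end{proof}

For $\cU=\Ext$ the next two theorems solve Problem \ref{problem}$(a)$ and $(b)$. In their proofs, the treatment of $a\in\cR(\cU)$ and of the inequalities corresponding to \eqref{eq known dist} and \eqref{eq known lambda} follows \cite[\S3]{JPST}.

\begin{theorem}\label{t distance}
Let $E$ be a real or complex JB$^*$-triple and let $\cU\subseteq\Ext$ be saturated. For every $a\in E$,
$$\dist(a,\cU)=\begin{cases}\max\{1-m_q(a),\|a\|-1\},&\text{if }a\in\cR(\cU);\\[2pt]
\max\{1+\alpha_\cU(a),\|a\|-1\},&\text{if }a\notin\cR(\cU).\end{cases}$$
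\end{theorem}

\begin{proof}
Every $u\in\cU$ satisfies $\|a-u\|\ge\|a\|-1$ and, by \eqref{eq Lipschitz}, $\|a-u\|\ge1-m_q(a)$. If $a\in\cR(\cU)$, the larger of these two bounds is attained at $u=r(a)$.

Let $a\notin\cR(\cU)$, $u\in\cU$ and $\beta>\|a-u\|$. Lemma \ref{l ball} shows both that $\|a-u\|\ge1$ and that $a+(\beta-1)u\in\cR(\cU)$. Hence $\alpha_\cU(a)\le\beta-1$, and it follows that $\|a-u\|\ge1+\alpha_\cU(a)$. This proves the lower bound. For the upper bound take $\mu=1$ in Lemma \ref{l estimate} and let $\delta$ decrease to $\alpha_\cU(a)$.
\end{proof}

For $a\in E_1$ we define
$$\lambda_\cU(a)=\sup\{\mu\in[0,1]:\|a-\mu u\|\le1-\mu\text{ for some }u\in\cU\}.$$
This is $\lambda(a)$ when $\cU=\Ext$, and it is the function $\lambda_u$ of \cite{P91,S} when $\cU$ is the set of unitaries of a unital JB$^*$-algebra.

\begin{theorem}\label{t lambda}
Let $E$ be a real or complex JB$^*$-triple and let $\cU\subseteq\Ext$ be saturated. For every $a\in E_1$,
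$$\lambda_\cU(a)=1-\tfrac12\dist(a,\cU)=\begin{cases}\frac12(1+m_q(a)),&\text{if }a\in\cR(\cU);\\[2pt]
\frac12(1-\alpha_\cU(a)),&\text{if }a\notin\cR(\cU).\end{cases}$$
In particular, if $\Ext\ne\emptyset$, then $\lambda(a)=\frac12(1-\alpha_q(a))$ for all $a\in E_1\setminus E_q^{-1}$.
\end{theorem}

\begin{proof}
The second equality is Theorem \ref{t distance}. If $\mu\in[0,1]$, $u\in\cU$ and $\|a-\mu u\|\le1-\mu$, then $\|a-u\|\le2(1-\mu)$. Hence $0\le\lambda_\cU(a)\le1-\frac12\dist(a,\cU)$.

If $a\in\cR(\cU)$ and $\mu=\frac12(1+m_q(a))$, then
$$\|a-\mu r(a)\|\le\max\{\mu-m_q(a),1-\mu\}=1-\mu,$$
which settles this case.

Let $a\notin\cR(\cU)$. The upper bound shows that $\alpha_\cU(a)\le1$, and gives the result if $\alpha_\cU(a)=1$. Otherwise take $\alpha_\cU(a)<\delta<1$ and $\mu=\frac12(1-\delta)$. Then $\mu+\delta=1-\mu$, so Lemma \ref{l estimate} provides $w\in\cU$ with $\|a-\mu w\|\le1-\mu$. Thus $\lambda_\cU(a)\ge\frac12(1-\delta)$, and we let $\delta$ decrease to $\alpha_\cU(a)$.
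\end{proof}

The \emph{strong-$\Lambda$-condition} of \cite[\S2]{JPST2} requires that $\lambda(a)=0$ imply $\alpha_q(a)=1$. By Theorem \ref{t lambda} it holds in every JB$^*$-triple with $\Ext\ne\emptyset$.

\section{Convex decompositions and the $\lambda$-property}

In the complex case $\lambda_\cU(a)$ also governs the decompositions of $a$ in which all terms are extreme. We adapt the exchange argument of Gardner \cite{G} and Kadison and Pedersen \cite{KP}.

\begin{lemma}\label{l exchange}
Let $E$ be complex, and let $u\in\cU$ and $y\in E_1$ satisfy $\|u-y\|<2$. For $s\ge t>0$ there are $u',u''\in\cU$ with
$$su+ty=su'+tu''\quad\text{and}\quad\|u'-y\|<2.$$
\end{lemma}

\begin{proof}
Put $x=su+ty$. Then $\|x-(s+t)u\|<2t\le s+t$. By Lemma \ref{l ball}, $x\in\cR(\cU)$ and $S_x$ is a compact subset of $(s-t,s+t]$. The functions
$$\theta_1(\sigma)=\arccos\frac{\sigma^2+s^2-t^2}{2\sigma s},\qquad\theta_2(\sigma)=-\arccos\frac{\sigma^2+t^2-s^2}{2\sigma t}$$
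are continuous on $S_x$ and satisfy $\sigma=se^{i\theta_1(\sigma)}+te^{i\theta_2(\sigma)}$. Let $u',u''\in X_x\cong C(S_x)$ correspond to $e^{i\theta_1},e^{i\theta_2}$. The paths $e^{i\tau\theta_k}$, $0\le\tau\le1$, show that these tripotents are homotopic to $r(x)$, so they belong to $\cU$. Finally, $x=su'+tu''$ gives
$$(s+t)(u'-y)=s(u-y)+t(u'-u''),$$
and the right-hand side has norm less than $2(s+t)$.
\end{proof}

\begin{theorem}\label{t convex}
Let $E$ be a complex JB$^*$-triple, let $\cU\subseteq\Ext$ be saturated, and let $a\in E_1$. Let $\mu_1\ge\dots\ge\mu_n>0$ have sum $1$. If $\mu_1<\lambda_\cU(a)$, then $a=\sum_{k=1}^n\mu_ku_k$ for some $u_1,\dots,u_n\in\cU$. If $\mu_1>\lambda_\cU(a)$, there is no such decomposition.
\end{theorem}

\begin{proof}
The last assertion follows from the definition of $\lambda_\cU$. For the first, choose $\mu>\mu_1$ and $u\in\cU$ with $\|a-\mu u\|\le1-\mu$. Then $\|a-\mu_1u\|\le1-\mu_1$, so $y=(a-\mu_1u)/(1-\mu_1)$ lies in $E_1$, and
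$$\|u-y\|=\frac{\|u-a\|}{1-\mu_1}\le\frac{2(1-\mu)}{1-\mu_1}<2.$$
Put $w_1=u$. For $k=2,\dots,n$ in turn, Lemma \ref{l exchange} gives $w_k,u_k\in\cU$ with $\mu_1w_{k-1}+\mu_ky=\mu_1w_k+\mu_ku_k$ and $\|w_k-y\|<2$. Adding these equalities we get
$$a=\mu_1u+\sum_{k=2}^n\mu_ky=\mu_1w_n+\sum_{k=2}^n\mu_ku_k,$$
as required.
\end{proof}

For the unitaries of a C$^*$-algebra the following consequence is due to R{\o}rdam \cite{R}; see \cite{BP97} for convex decompositions by the extreme points of a C$^*$-algebra.

\begin{corollary}\label{c rank}
Let $E$ be complex, $a\in E_1$ and $n\ge2$. If $\alpha_\cU(a)<1-\frac2n$, then $a$ is the mean of $n$ elements of $\cU$. If $a$ is a convex combination of $n$ elements of $\cU$, then $\alpha_\cU(a)\le1-\frac2n$. Hence the convex hull of $\cU$ is $\{a\in E_1:\alpha_\cU(a)<1\}$.
\end{corollary}

\begin{proof}
In the first case $\lambda_\cU(a)>\frac1n$ by Theorem \ref{t lambda}, and Theorem \ref{t convex} applies. In the second $\lambda_\cU(a)\ge\frac1n$, and Theorem \ref{t lambda} gives the bound, which is trivial for $a\in\cR(\cU)$.
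\end{proof}

Our last theorem, with $\cU=\Ext$, solves Problem \ref{problem}$(c)$: a real or complex JB$^*$-triple has the $\lambda$-property if and only if it has the uniform $\lambda$-property, if and only if it is extremally rich.

\begin{theorem}\label{t property}
Let $E$ be a real or complex JB$^*$-triple and let $\cU\subseteq\Ext$ be saturated. The following are equivalent:
\begin{enumerate}[$(a)$]
\item $\cR(\cU)$ is dense in $E$;
\item $\lambda_\cU(a)\ge\frac12$ for every $a\in E_1$;
\item $\lambda_\cU(a)>0$ for every $a\in E_1$;
\item every non-empty norm closed face of $E_1$ meets $\cU$.
\end{enumerate}
If $E$ is complex, they are also equivalent to each of the following:
\begin{enumerate}
\item[$(e)$] $E_1$ is the convex hull of $\cU$;
\item[$(f)$] every element of $E_1$ is the mean of three elements of $\cU$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{t lambda} gives $(a)\Rightarrow(b)$, and $(b)\Rightarrow(c)$ is trivial. If a face contains $\mu u+(1-\mu)y$, with $0<\mu\le 1$, $u\in\cU$ and $y\in E_1$, then it contains $u$. So $(c)\Rightarrow(d)$.

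Assume $(d)$, and let $a\in E$, $\delta>0$ and $v=r_\delta(a)$. Since $v$ is an extreme point of the unit ball of $X_2^{**}(v)$, the set $\{x\in E_1:P_2(v)x=v\}$ is a closed face of $E_1$. It contains $f_\delta(a)$, and hence some $w\in\cU$. By \eqref{eq FR}, $v\le w$, so $\alpha_\cU(a)\le\delta$ by Corollary \ref{c alpha}. As $a$ and $\delta$ are arbitrary, $(a)$ follows.

In the complex case Corollary \ref{c rank} gives $(a)\Rightarrow(f)$, and $(f)\Rightarrow(e)\Rightarrow(c)$ is clear.
\end{proof}

\begin{remark}
The borderline case $\mu_1=\lambda_\cU(a)$ of Theorem \ref{t convex} cannot be decided from $\alpha_\cU(a)$, and the number three in $(f)$ is optimal. A standard example shows both. In the complex algebra $C[0,1]$ the invertible elements are dense, so $0$ and the function $a(t)=te^{i/t}$ both have $\alpha_q=0$ and $\lambda=\frac12$. The first is a mean of two unitaries. If the second were a convex combination of two unitaries, the one of larger weight, say $u$, would satisfy $\|a-\frac12u\|\le\frac12$. Then $\operatorname{Re}(e^{i/t}\overline{u(t)})\ge0$ for all $t>0$, contradicting the continuity of $u$ at $0$.

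Complex scalars are needed for $(e)$ and $(f)$. The real space $\ell_\infty$ is extremally rich, but a convex combination of extreme points of its unit ball takes only finitely many values.
\end{remark}

\end{document}
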